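\documentclass[12pt, leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\IT}{\mathcal{IT}}
\newcommand{\Gr}{\mathrm{Gr}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\ka{\kappa}
\def\ol{\overline}
\def\ul{\underline}
\def\<{\langle}
\def\>{\rangle}

\title[Ideal triangles and branching to Levi subgroups]{A short proof of the ideal triangle theorem \\ of Haines, Kapovich and Millson}
\author{Claude}
\date{Autonomous unpublished manuscript}

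\begin{document}

\begin{abstract}
Let $\ul{G}$ be a split connected reductive group and let $\ul{M}$ be a Levi subgroup. Haines, Kapovich and Millson showed that each variety of ideal triangles attached to $\ul{M}\subset\ul{G}$ is a translate of a variety of ordinary triangles in the Bruhat-Tits building, provided the translation satisfies an explicit inequality. We prove this theorem, under the same inequality, in about a page. The proof uses the big cell of $\ul{G}$ and one limit along a one-parameter subgroup, and needs no retractions, galleries or path models. We also recover the consequences for constant terms, branching multiplicities and saturation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ul{G}$ be a split connected reductive group over $\ZZ$, with a parabolic subgroup $\ul{P}=\ul{M}\,\ul{N}$. The affine Grassmannian of $\ul{G}$ has two decompositions into orbits. The orbits of the maximal bounded subgroup $K$ are spheres in the building. The orbits of $K_P=NK_M$ are horospheres centered at a point $\xi$ at infinity. Intersecting a sphere with another sphere gives a variety of triangles $\T(\al,\be;\ga)$, and intersecting it with a horosphere gives a variety of ideal triangles $\IT(\la,\mu;\xi)$. The first kind of variety computes products in the spherical Hecke ring, and the second computes the constant term map to $\ul{M}$.

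The main theorem of \cite{HKM} says that the second kind is a special case of the first. Here $\mu$ is a $G$-dominant cocharacter, $\la$ is an $M$-dominant one, and the remaining notation is explained in section \ref{general}.

\begin{theorem}[{\cite[Theorems 1.1 and 3.2]{HKM}}]\label{key0}
If $\nu\geq^P\mu$, then translation by $t^\nu$ is an isomorphism of $\FF_p$-varieties
$$
\IT(\la,\mu;\xi)\ \xrightarrow{\ \sim\ }\ \T(\nu+\la,\mu^*;\nu).
$$
\end{theorem}

For $\nu$ very large this is a boundedness statement. The difficulty is to reach the optimal range $\nu\geq^P\mu$, and the purpose of this paper is to do so directly.

The idea is to look at the point $t^\nu y$, where $y$ lies in the sphere of radius $\mu$. Like any point of the affine Grassmannian, it can be written $u\,x_\eta$, where $\eta$ is a cocharacter and $u\in K$ involves only roots that are positive on $\eta$. Flowing along $\eta$ carries $y$ to $x_{\eta-\nu}$, so $\eta-\nu$ is a weight of the representation with highest weight $\mu$. The inequality $\nu\geq^P\mu$ now forces $u$ to lie in $P$. Hence the single expression $u\,x_\eta$ displays both the $K$-orbit of $t^\nu y$ and the $K_P$-orbit of $y$.

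\medskip
We now describe the relation to earlier work. There are two proofs of Theorem \ref{key0} in \cite{HKM}. The first (sections 6--8 there) compares retractions of the building by induction along minimal galleries, using admissible alcoves and a minimality criterion for concatenated galleries. The second (the appendix there) uses Hecke paths and Littelmann paths. We know of no other proof. Later work on these varieties \cite{H1,H2,Wa} builds on \cite{HKM} and its retractions.

The ingredients of our argument are standard, and only the way they are combined is claimed as new. Lemma \ref{chart} is a form of the description of a $K$-orbit as an affine bundle over a flag variety; see \cite[Lemme 2.3]{NP}. Taking a torus limit inside a Schubert variety is the usual way to show that a semi-infinite orbit misses it; see \cite[\S 3]{MV} and \cite[Lemma 5.3.7]{Z}. The closest precedent is due to Anderson \cite[\S\S 7--8]{A}. He detects the $K$-orbit of a point by a fixed point in the closure of a torus orbit, and he identifies the relevant components of convolution fibers with Mirkovi\'c-Vilonen cycles. For $P=B$ and cocharacters deep in a chamber, the two kinds of orbits are also compared in \cite[Propositions 4 and 5]{BG}.

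\medskip
The paper is organized as follows. Section \ref{general} fixes notation and lists the standard facts we use, and section \ref{precise} states the results. The whole proof of Theorem \ref{key0} is in section \ref{key_proof}. Section \ref{main_proof} derives the numerical consequences, and section \ref{remarks} comments on the hypotheses. No result of \cite{HKM} is assumed.

\section{Notation and definitions}\label{general}

\subsection{Algebra}

Fix a split maximal torus and a Borel subgroup with $\ul{T}\subset\ul{B}\subset\ul{P}$ and $\ul{T}\subset\ul{M}$. Let $\ul{U}$ be the unipotent radical of $\ul{B}$, and let $\ul{B}^-$ be the opposite Borel subgroup. The roots of $\ul{G}$ form the set
$$
\Phi=\Phi_M\sqcup\Phi_N\sqcup(-\Phi_N).
$$
For a root $a$, let $u_a:\mathbb G_a\to\ul{G}$ parameterize its root subgroup. Let $\rho_N$ be half the sum of $\Phi_N$, and let $\rho^\vee$ be half the sum of the positive coroots. Write $W$ and $W_M$ for the Weyl groups. We represent their elements in $\ul{G}(\ZZ)$ and $\ul{M}(\ZZ)$ respectively.

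Put $\La=X_*(\ul{T})$ and $\A=\La\otimes\mathbb R$. Let $\La_G^+\subset\La_M^+$ be the sets of $G$-dominant and $M$-dominant cocharacters, and put $\mu^*=-w_0\mu$, where $w_0\in W$ is the longest element. We call $\eta\in\A$ {\em $N$-dominant} if $\<a,\eta\>\geq0$ for all $a\in\Phi_N$. Since $W_M$ permutes $\Phi_N$, we have:
\begin{equation}\label{Ndom}
\begin{gathered}
\text{if $\eta$ is $N$-dominant, then its $M$-dominant}\\
\text{$W_M$-conjugate is $G$-dominant.}
\end{gathered}
\end{equation}

For $\mu\in\La_G^+$, let $V_\mu$ be the irreducible representation of the complex dual group $\widehat G$ with highest weight $\mu$, and let $\Omega(\mu)\subset\La$ be its set of weights. Let $n_{\al,\be}(\ga)$ be the multiplicity of $V_\ga$ in $V_\al\otimes V_\be$. For $\la\in\La_M^+$, let $r_\mu(\la)$ be the multiplicity in $V_\mu$ of the irreducible representation of $\widehat M$ with highest weight $\la$.

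\begin{defn}[\cite{HKM}]
For $\nu\in\La$ and $\mu\in\La_G^+$, the relation $\nu\geq^P\mu$ means that $\nu$ is orthogonal to $\Phi_M$ and that $\nu+\eta$ is $N$-dominant for every $\eta\in\Omega(\mu)$.
\end{defn}

By convexity it is enough to test $\eta\in W\mu$. So the relation is preserved under sums and positive multiples, and averaging over $W\mu$ shows that $\nu$ is $G$-dominant. Given $\mu$ and $\la\in\La_M^+$, every large multiple $\nu$ of $\sum_{a\in\Phi_N}a^\vee$ satisfies $\nu\geq^P\mu$ and $\nu+\la\in\La_G^+$.

\subsection{The affine Grassmannian}

Let $k=\bar{\FF}_p$, $\OO=k[\![t]\!]$ and $L=k(\!(t)\!)$. Write $G,M,N,P$ for the groups of $L$-points, and set
$$
K=\ul{G}(\OO),\qquad K_M=\ul{M}(\OO),\qquad K_P=NK_M.
$$
The affine Grassmannian $\Gr=G/K$ is the set of $k$-points of an ind-scheme over $\FF_p$. For $\eta\in\La$, put $t^\eta=\eta(t)$ and $x_\eta=t^\eta K\in\Gr$. We use three classical facts:
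\begin{gather}
\Gr=\coprod_{\ka\in\La_G^+}Kx_\ka,\label{cartan}\\
\Gr=\coprod_{\la\in\La_M^+}K_Px_\la,\label{iwasawa}\\
x_\eta\in\ol{Kx_\mu}\iff\eta\in\Omega(\mu).\label{closure}
\end{gather}
The first is the Cartan decomposition. The second is the Iwasawa decomposition $N\backslash G/K=M/K_M$, followed by the Cartan decomposition of $M$. The third restates the closure relation \cite[\S2.1]{Z}: the closure $\ol{Kx_\mu}$ is the union of the orbits $Kx_{\mu'}$ with $\mu'\in\La_G^+$ and $\mu-\mu'$ a sum of positive coroots.

\subsection{Triangles and ideal triangles}

For $\al,\be,\ga,\mu\in\La_G^+$ and $\la\in\La_M^+$, set
$$
\T(\al,\be;\ga)=Kx_\al\cap t^\ga Kx_{\be^*},\qquad
\IT(\la,\mu;\xi)=K_Px_\la\cap Kx_\mu.
$$
These are locally closed subvarieties of $\Gr$, taken with their reduced structure, and they are defined over $\FF_p$. No triangle has a non-dominant side-length, so we set $\T(\al,\be;\ga)=\emptyset$ when $\al\notin\La_G^+$.

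Let us check that these are the spaces of triangles considered in \cite{HKM}; the proofs below do not depend on this paragraph or the next. View $\Gr$ inside the building, with $x_\eta$ at the point $\eta$ of the apartment $\A$. The vector-valued distance from $gK$ to $g'K$ is $\ka$ exactly when $g^{-1}g'\in Kt^\ka K$. So $\T(\al,\be;\ga)$ consists of the points $y$ such that the distance from $x_0$ to $y$ is $\al$ and the distance from $y$ to $x_\ga$ is $\be$.

The point $\xi$ is the end of a ray $-\mathbb R_{\geq0}\,\zeta$, where $\zeta\in\A$ is orthogonal to $\Phi_M$ and positive on $\Phi_N$. Ideal triangles are the points $y\in Kx_\mu$ at which the vector-valued Busemann function of $\xi$ equals $\la$. To evaluate that function, one takes an apartment containing $y$ and a subray, maps it isomorphically onto $\A$ fixing the subray, and takes the $M$-dominant $W_M$-conjugate of the image of $y$. Every $g\in K_P$ fixes a subray, because $K_M$ fixes the line $\mathbb R\zeta$ and $u_a(h)$ fixes the half-apartment $\<a,\cdot\>\leq{\rm val}(h)$. For $y=gx_\la$ we may therefore use the apartment $g\A$ and the isomorphism $g^{-1}$, and the value is $\la$. By (\ref{iwasawa}), the level sets of the Busemann function in $\Gr$ are the orbits $K_Px_\la$.

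\subsection{Hecke rings}

Let $q$ be a power of $p$. A subscript $q$ indicates that $k$ has been replaced by $\FF_q$. Haar measures on $G_q$ and $N_q$ give volume $1$ to $K_q$ and $N_q\cap K_q$. Let $f_\mu$ be the characteristic function of $K_qt^\mu K_q$. The structure constants of the Hecke ring and the coefficients of the constant term map are
$$
m_{\al,\be}(\ga)=(f_\al*f_\be)(t^\ga),\qquad
c_\mu(\la)=q^{\<\rho_N,\la\>}\int_{N_q}f_\mu(nt^\la)\,dn.
$$
The factor $q^{\<\rho_N,\la\>}$ is the usual normalization $\delta_P(t^\la)^{-1/2}$.

\section{Statements of results}\label{precise}

Throughout, $\mu\in\La_G^+$ and $\la\in\La_M^+$. The following theorem contains Theorem \ref{key0}, together with its version for orbit closures \cite[Proposition 7.1]{HKM}.

\begin{theorem}\label{key}
Suppose $\nu\geq^P\mu$. If $\nu+\la$ is $G$-dominant, then
\begin{equation}\label{orbits}
t^{-\nu}Kx_{\nu+\la}\cap\ol{Kx_\mu}=K_Px_\la\cap\ol{Kx_\mu}.
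\end{equation}
Otherwise the right side of {\rm(\ref{orbits})} is empty. In either case
$$
\T(\nu+\la,\mu^*;\nu)=t^\nu\big(\IT(\la,\mu;\xi)\big)
$$
as $\FF_p$-subvarieties of $\Gr$.
\end{theorem}

The next two statements are Theorem 3.3 and Corollary 3.4 of \cite{HKM}. Let $k_\Phi$ be the least common multiple of the coefficients of the highest roots of the irreducible components of $\Phi$, written in terms of simple roots.

\begin{theorem}\label{main}
Suppose $\nu\geq^P\mu$. If $\nu+\la$ is not $G$-dominant, then $c_\mu(\la)=r_\mu(\la)=0$. If it is, put $(\al,\be,\ga)=(\nu+\la,\mu^*,\nu)$. Then:
\begin{enumerate}
\item[(i)] $m_{\al,\be}(\ga)=c_\mu(\la)\,q^{\<\rho_N,\la\>}\,|K_{M,q}\,x_\la|$;
\item[(ii)] $r_\mu(\la)=n_{\nu,\mu}(\nu+\la)=n_{\al,\be}(\ga)$;
\item[(iii)] $r_\mu(\la)\neq0\ \Rightarrow\ c_\mu(\la)\neq0\ \Rightarrow\ r_{k_\Phi\mu}(k_\Phi\la)\neq0$.
\end{enumerate}
\end{theorem}

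\begin{cor}\label{sat}
The pairs $(\mu,\la)$ with $r_\mu(\la)\neq0$ form a semigroup. If $\mu-\la$ lies in the coroot lattice and $j\geq1$ is an integer, then
$$
c_{j\mu}(j\la)\neq0\ \Rightarrow\ c_{k_\Phi\mu}(k_\Phi\la)\neq0,\qquad
r_{j\mu}(j\la)\neq0\ \Rightarrow\ r_{k_\Phi^2\mu}(k_\Phi^2\la)\neq0.
$$
\end{cor}

\section{Proof of Theorem \ref{key}}\label{key_proof}

\begin{lemma}\label{chart}
Every point of $\Gr$ has the form $u\,x_\eta$, where $\eta\in\La$ and $u$ is a product of elements $u_a(h_a)$ with $h_a\in\OO$ and $\<a,\eta\>>0$.
\end{lemma}

\begin{proof}
By (\ref{cartan}), the point is $gx_\ka$ with $g\in K$ and $\ka\in\La_G^+$. Multiplication $\ul{U}\times\ul{B}^-\to\ul{G}$ is an open immersion, and by the Bruhat decomposition the translates $w\,\ul{U}\,\ul{B}^-$, for $w\in W$, cover $\ul{G}(k)$; see \cite[II.1]{J}. Choose a translate containing $g$ modulo $t$. Since it is open and $\OO$ is local,
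$$
g=w\,v\,b\qquad\text{with}\quad v\in\ul{U}(\OO),\quad b\in\ul{B}^-(\OO).
$$
The point $x_\ka$ is fixed by $\ul{T}(\OO)$. It is also fixed by $u_a(\OO)$ whenever $\<a,\ka\>\leq0$, since $t^{-\ka}u_a(h)t^\ka=u_a(t^{-\<a,\ka\>}h)$. In particular $b$ fixes $x_\ka$. The group $\ul{U}$ is the product of its root subgroups in any order, so we can write $v=v'v''$, where $v'$ involves only roots with $\<a,\ka\>>0$ and $v''$ only roots with $\<a,\ka\>=0$. Then $v''$ fixes $x_\ka$, and $gx_\ka=(wv'w^{-1})\,x_{w\ka}$. Take $\eta=w\ka$ and $u=wv'w^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $y\in\ol{Kx_\mu}$. By Lemma \ref{chart},
$$
t^\nu y=u\,x_\eta,\qquad u=\prod_{\<a,\eta\>>0}u_a(h_a),\qquad h_a\in\OO.
$$
For $s\in k^\times$, the element $\eta(s)\in\ul{T}(k)$ commutes with $t^\nu$ and fixes $x_\eta$. Hence
$$
\eta(s)\,y=t^{-\nu}\prod_{\<a,\eta\>>0}u_a\big(s^{\<a,\eta\>}h_a\big)\,x_\eta.
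$$
The right side defines a morphism $\mathbb A^1\to\Gr$ whose value at $s=0$ is $x_{\eta-\nu}$. Since $\ol{Kx_\mu}$ is closed and stable under $\ul{T}(k)$, it contains $x_{\eta-\nu}$. By (\ref{closure}) we have $\eta-\nu\in\Omega(\mu)$, and so the hypothesis $\nu\geq^P\mu$ gives that
\begin{equation}\label{eta}
\text{$\eta$ is $N$-dominant.}
\end{equation}
Thus no root of $-\Phi_N$ occurs in the product $u$. Therefore $u\in\ul{P}(\OO)$.

By (\ref{Ndom}), we can write $\eta=w\ka$ with $w\in W_M$ and $\ka\in\La_G^+$. Put $g=uw\in\ul{P}(\OO)$, so that $t^\nu y=gx_\ka$. Clearly $g\in K$. Also $t^{-\nu}gt^\nu\in K_P$, because $t^\nu$ centralizes $M$ and normalizes $N$. We conclude that
$$
t^\nu y\in Kx_\ka\qquad\text{and}\qquad y=(t^{-\nu}gt^\nu)\,x_{\ka-\nu}\in K_Px_{\ka-\nu}.
$$
Here $\ka-\nu$ is $M$-dominant, since $\nu$ is orthogonal to $\Phi_M$.

By (\ref{iwasawa}), the point $y$ lies in $K_Px_\la$ if and only if $\ka=\nu+\la$. This cannot happen unless $\nu+\la$ is $G$-dominant. When it is, (\ref{cartan}) shows that $\ka=\nu+\la$ if and only if $t^\nu y\in Kx_{\nu+\la}$. This proves the first two assertions.

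Intersecting (\ref{orbits}) with $Kx_\mu$ and applying $t^\nu$ gives
$$
Kx_{\nu+\la}\cap t^\nu Kx_\mu=t^\nu\big(K_Px_\la\cap Kx_\mu\big),
$$
which is the last assertion on $k$-points. A reduced locally closed subvariety is determined by its $k$-points, and $t^\nu$ is an automorphism of $\Gr$ defined over $\FF_p$. The theorem follows.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{sat}}\label{main_proof}

Part (i) of Theorem \ref{main} is a point count, as in \cite[\S10]{HKM}. Part (ii) follows from the classical Brauer-Klimyk argument with Weyl's character formula, without dimension estimates or Littelmann paths.

Part (iii) and the corollary transfer known results about the group $G$ alone to the pair $(G,M)$. We quote those results, as \cite{HKM} does, and use them nowhere else. For $\al,\be,\ga\in\La_G^+$ and $\ell=k_\Phi$ they are the following.
\begin{enumerate}
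\item[(A)] If $n_{\al,\be}(\ga)\neq0$, then $m_{\al,\be}(\ga)\neq0$ \cite[Main Theorem]{KLM}.
\item[(B)] If $m_{\al,\be}(\ga)\neq0$, then $n_{\ell\al,\ell\be}(\ell\ga)\neq0$ \cite[Theorem 1.6]{KM}.
\item[(C)] If $\al+\be-\ga$ lies in the coroot lattice and $m_{j\al,j\be}(j\ga)\neq0$ for some $j\geq1$, then $m_{\ell\al,\ell\be}(\ell\ga)\neq0$ \cite[Main Theorem]{KLM}.
\item[(D)] The triples with $n_{\al,\be}(\ga)\neq0$ form a semigroup \cite[Appendix]{KLM}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\nu+\la$ is not $G$-dominant. Then $\la\notin\Omega(\mu)$, so $r_\mu(\la)=0$. Also $Nx_\la$ misses $Kx_\mu$ by Theorem \ref{key}, so $c_\mu(\la)=0$. From now on $\nu+\la\in\La_G^+$.

\medskip
(i) The decompositions (\ref{cartan}) and (\ref{iwasawa}) hold for $G_q/K_q$ with the same representatives. Hence $Kx_\ka$ and $K_Px_\la$ meet $G_q/K_q$ in $K_qx_\ka$ and $K_{P,q}x_\la$. The definition of convolution and Theorem \ref{key} give
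$$
m_{\al,\be}(\ga)=|K_qx_\al\cap t^\ga K_qx_{\be^*}|=|K_{P,q}x_\la\cap K_qx_\mu|.
$$
The set $K_{P,q}x_\la$ is the disjoint union of the orbits $N_qz$ for $z\in K_{M,q}x_\la$. The group $K_{M,q}$ permutes these orbits transitively and preserves $K_qx_\mu$. Therefore
$$
m_{\al,\be}(\ga)=|K_{M,q}x_\la|\cdot|N_qx_\la\cap K_qx_\mu|.
$$
The stabilizer of $x_\la$ in $N_q$ is $t^\la(N_q\cap K_q)t^{-\la}$, which has volume $q^{-2\<\rho_N,\la\>}$. So $c_\mu(\la)=q^{-\<\rho_N,\la\>}|N_qx_\la\cap K_qx_\mu|$, and (i) follows.

\medskip
(ii) Let $d(\eta)$ be the multiplicity of the weight $\eta$ in $V_\mu$, and let $\varepsilon$ be the sign character of $W$. Multiply the character of $V_\nu\otimes V_\mu$ by the Weyl denominator of $\widehat G$, and multiply the character of $V_\mu$ by that of $\widehat M$. Comparing dominant terms in Weyl's formula, and using the $W$-invariance of $d$, we get
\begin{align*}
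n_{\nu,\mu}(\nu+\la)&=\sum_{w\in W}\varepsilon(w)\,d\big(w(\nu+\la+\rho^\vee)-\nu-\rho^\vee\big),\\
r_\mu(\la)&=\sum_{w\in W_M}\varepsilon(w)\,d\big(w(\la+\rho^\vee)-\rho^\vee\big).
\end{align*}
In the second line we may use $\rho^\vee$ in place of its analogue for $M$, since their difference is $W_M$-invariant.

If $w$ contributes to the first sum, then $w(\nu+\la+\rho^\vee)$ lies in $\nu+\Omega(\mu)+\rho^\vee$ and is therefore $N$-dominant. By (\ref{Ndom}), some $w'\in W_M$ makes it $G$-dominant. As $\nu+\la+\rho^\vee$ is dominant and regular, $w'w=1$. So only elements of $W_M$ contribute. These fix $\nu$, and the two sums agree term by term. Finally $n_{\nu,\mu}(\nu+\la)=n_{\nu+\la,\mu^*}(\nu)$, because $V_{\mu^*}$ is dual to $V_\mu$.

\medskip
(iii) Since $j\nu\geq^Pj\mu$ for all $j\geq1$, parts (i) and (ii) give
\begin{equation}\label{transfer}
c_{j\mu}(j\la)\neq0\iff m_{j\al,j\be}(j\ga)\neq0,\qquad
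r_{j\mu}(j\la)=n_{j\al,j\be}(j\ga).
\end{equation}
The two implications are now (A) and (B).
\end{proof}

\begin{proof}[Proof of Corollary \ref{sat}]
For each pair $(\mu,\la)$, choose $\nu\geq^P\mu$ with $\nu+\la\in\La_G^+$. The relation $\geq^P$ is preserved under sums, so the semigroup property follows from Theorem \ref{main}(ii) and (D). If $\mu-\la$ lies in the coroot lattice, then so does $\al+\be-\ga=\la+\mu^*$. The implication for $c$ then follows from (\ref{transfer}) and (C). Combining it with Theorem \ref{main}(iii), we obtain
$$
r_{j\mu}(j\la)\neq0\ \Rightarrow\ c_{j\mu}(j\la)\neq0\ \Rightarrow\ c_{\ell\mu}(\ell\la)\neq0\ \Rightarrow\ r_{\ell^2\mu}(\ell^2\la)\neq0.\qedhere
$$
\end{proof}

\section{Remarks on the hypotheses}\label{remarks}

\begin{Remark}
Fix $\nu$ orthogonal to $\Phi_M$. The proof of (\ref{orbits}) applies unchanged when $\ol{Kx_\mu}$ is replaced by any closed $\ul{T}$-stable subvariety $Z\subset\Gr$ such that $\nu+\eta$ is $N$-dominant whenever $x_\eta\in Z$.

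For $Z=\ol{Kx_\mu}$ this condition cannot be weakened. If $\nu\geq^P\mu$ fails, then $\nu+\eta$ is not $N$-dominant for some $\eta\in W\mu$. Let $\la$ be the $M$-dominant $W_M$-conjugate of $\eta$. Then $\IT(\la,\mu;\xi)$ contains $x_\la$, although $\nu+\la$ is not $G$-dominant.
\end{Remark}

\begin{Remark}
The equality of sets $\T(\nu+\la,\mu^*;\nu)=t^\nu\big(\IT(\la,\mu;\xi)\big)$ holds over any complete discretely valued field with uniformizer $t$, for instance $\mathbb Q_p$. The only step that needs changing is the limit used to prove (\ref{eta}), and it can be replaced as follows.

Let $y\in Kx_\mu$ and write $t^\nu y=ux_\eta$ as before. Then $g_0=t^{-\nu}ut^\eta$ lies in $Kt^\mu K$. Given $a\in\Phi_N$, let $G$ act on the Weyl module of $\ul{G}$ having $a$ as an extremal weight, and use a $\ZZ$-basis of weight vectors. All matrix entries of elements of $Kt^\mu K$ have valuation at least $\min_{w\in W}\<a,w\mu\>\geq-\<a,\nu\>$. When the basis is ordered by the pairing of the weights with $\eta$, the matrix of $u$ is unitriangular. Hence $t^{\<a,\eta-\nu\>}$ is a diagonal entry of $g_0$, and so $\<a,\eta\>\geq0$.
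\end{Remark}

\end{document}
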